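\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Tot}{Tot}
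\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\cofib}{cofib}

\title{The range of Kontsevich's swiss cheese conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Thomas and of Lurie, the Hochschild object of an $E_m$ algebra is the
universal $E_{m+1}$ algebra acting on it. This statement makes sense with any
unital colored operad $P$ in place of $E_m$. We determine exactly when it is
true in a given stable symmetric monoidal $\infty$-category: an explicit family
of squares of operation spaces of $P$ must become pushouts. For a reduced operad
and chain complexes over a field, it is true if and only if $P$ has the homology
of $E_m$ for some $0\le m\le\infty$. The same condition, for all fields, decides
the question in spaces when $P$ is reduced and simply connected. We also prove
the statement, without stability, for the operads of little cubes with corners.
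\end{abstract}

\maketitle

\section{Introduction}

Deligne asked whether the little disks operad $E_2$ acts on the Hochschild
cochains of an associative algebra. In \cite[claim 1]{Kon} Kontsevich proposed
an explanation valid in all dimensions. He used Voronov's swiss cheese operad
\cite{Vor} to say what it means for an $E_{m+1}$ algebra to act on an $E_m$
algebra $A$, and he asserted that the homotopy category of such actions has a
final object, the Hochschild object $\Hoch(A)$. Hu-Kriz-Voronov \cite{HKV}
constructed the $E_{m+1}$ structure. The case $m=1$ of the conjecture was treated
by Dolgushev-Tamarkin-Tsygan \cite{DTT} and later by Batanin-Shoikhet \cite{BS}.
Thomas \cite{Tho} proved its unital form for all $m$.

By the additivity theorem of Carmona-\v{S}vraka \cite{CS}, a swiss cheese action
on $A$ is a module structure on $A$ in the monoidal $\infty$-category of $E_m$
algebras. We can therefore ask for universal actions on algebras over any unital
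operad $P$. The most general answer known to us is due to Lurie
\cite[theorem 5.3.1.14]{HA}: they exist when $P$ is \emph{coherent}. This
hypothesis requires all unary operations of $P$ to be invertible, and its
necessity is not addressed there. Two recent papers generalize the problem in
other ways. De Leger \cite{DL} builds a different operad $\mathrm{SC}(P)$, by
condensation, and conjectures a universal property for it. Farr \cite{Far}
constructs centers for certain Koszul operads, using a tensor product of
coalgebras. We keep Lurie's notion of action.

We show here exactly how far the theorem extends in stable categories, which
include Kontsevich's setting of chain complexes. For an arbitrary unital colored
operad we give a condition, called \emph{filling}, which is necessary and
sufficient (theorem~\ref{thm:main}). It also shows that Kontsevich's weak
universal property, in the homotopy category, forces the strong one. For reduced
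operads we solve the condition (theorem~\ref{thm:reduced}). Over a field, the
operads satisfying the conjecture are precisely those with the homology of a
little disks operad. Among colored operads there are further examples, which are
not coherent. We prove the conjecture for little cubes with corners of any
codimension, in categories which need not be stable
(theorem~\ref{thm:corners}). The case without corners is the theorem of
\cite{Tho}, in $\infty$-categorical form.

A small example suggests what can go wrong. Let $P$ describe a commutative
product with a unit but without associativity. Informally, two operators $f$ and
$g$ on an algebra $A$ commute at an element $a$ for three reasons, one for each
way of multiplying $f(1)$, $g(1)$ and $a$. An algebra $B$ acting on $A$ supplies
a single reason, the homotopy $fg\simeq gf$ in $B$. If the three homotopies
differ, then no $B$ can contain both operators, and there is no universal action.

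Several ingredients are borrowed. Modules are described by degree 0-1 sequences,
as in \cite{Tho}. The square \eqref{eq:free} which organizes our proof was
introduced for $E_m$ by Lurie \cite[section 5.3.3]{HA}. For $E_m$, filling is a
familiar fact about punctured Euclidean spaces, whose configuration spaces also
underlie Francis's work on Kontsevich's second claim \cite{Fra}. A rigidity
theorem similar in spirit to ours characterizes Lie algebras among varieties of
non-associative algebras by the representability of their actions \cite{GTVV}.

One case is left open. In unstable categories we obtain a necessary condition and
a sufficient condition. We show that they agree in spaces for simply connected
reduced operads, but we do not determine the exact range in general. We make no
claim about De Leger's conjecture or about non-unital operads.

\subsection{Outline of the paper}
Section~\ref{sec:actions} contains the definitions and the statements. In
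section~\ref{sec:free} we compare the tensor product of two free algebras with a
pushout, and deduce the universal property when the two agree. In
section~\ref{sec:amalgam} we go the other way, starting from a final action.
This completes the proof of the main theorem, apart from one technical result.
Section~\ref{sec:examples} treats reduced operads and corners. The technical
result, which moves a generator from one tensor factor to the other, is proved in
section~\ref{sec:shift}.

\section{Swiss cheese actions for unital operads}\label{sec:actions}

\subsection{Actions, Hochschild objects and filling}

We work with $\infty$-categories, so all colimits and coends are homotopy
invariant. An \emph{operad} is a small colored $\infty$-operad \cite{HA}.

\begin{notation}
Throughout, $P$ is a \emph{unital} operad: each color has a contractible space of
nullary operations. Inserting these lets us \emph{restrict} an operation to any
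subset of its inputs. We write $P(y_1,\dots,y_n;c)$ for the spaces of operations
and $K$ for the $\infty$-category of colors and unary operations. If
$K\simeq *$ we call $P$ \emph{reduced} and write $P(n)$.

The letter $\C$ denotes a presentable symmetric monoidal $\infty$-category whose
tensor product preserves colimits in each variable. A \emph{base change} is a
colimit preserving symmetric monoidal functor between two such. Examples are the
functor $-\otimes\one\colon\Spc\to\C$ from spaces, and the stabilization
$\C\to\C^{\st}=\C\otimes\mathrm{Sp}$, which is an equivalence when $\C$ is stable.
\end{notation}

We use the following facts from \cite[sections 3.1 and 3.2]{HA}. The
$\infty$-category $\Alg(\C)$ of $P$ algebras is presentable and symmetric
monoidal, and its unit $\one$ is initial. The forgetful functor to $\Fun(K,\C)$
is symmetric monoidal and conservative, and it preserves sifted colimits. Its
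left adjoint is
\begin{equation}\label{eq:F}
F(V)(c)=\coprod_{n\ge0}\Big(\int^{y\in K^n}P(y_1,\dots,y_n;c)\otimes
V(y_1)\otimes\dots\otimes V(y_n)\Big)_{h\Sigma_n}.
\end{equation}
Every algebra is the geometric realization of its bar resolution by free
algebras. A base change commutes with $F$ and preserves colimits of $P$ algebras.
The same holds for $P\otimes E_1$ algebras, by which we mean associative algebras
in $\Alg(\C)$.

\begin{definition}
An \emph{action} of a $P\otimes E_1$ algebra $B$ on a $P$ algebra $A$ is a left
$B$-module structure on $A$ in $\Alg(\C)$. Let $\Act(A)$ be the $\infty$-category
of pairs consisting of $B$ and an action of $B$ on $A$. It is a right fibration
over $\Alg_{P\otimes E_1}(\C)$.

A \emph{centralizer} of a map $f\colon A\to A'$ is a $P$ algebra representing the
functor $B\mapsto\map_{A/}(B\otimes A,A')$ on $\Alg(\C)$.
\end{definition}

If $\id_A$ has a centralizer, then $\Act(A)$ has a final object, whose underlying
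$P$ algebra is this centralizer \cite[proposition 5.3.1.8]{HA}.

\begin{definition}
Let $\C[\e]$ be $\C\times\C$, with objects written $X\sqcup\e M$ and with the
tensor product in which $\e^2$ is discarded. An \emph{$A$-module} is a $P$ algebra
in $\C[\e]$ whose first component is $A$. Examples are
$A[\e]=A\otimes(\one\sqcup\e\one)$, which is $A$ as a module over itself, and
$F(\e V)\otimes A=A\sqcup\e(V\otimes A)$ for $V\in\Fun(K,\C)$. The
\emph{Hochschild object} $\Hoch(A)\in\Fun(K,\C)$ is defined by
\[
\map(V,\Hoch(A))=\map_{A/}\big(F(\e V)\otimes A,\;A[\e]\big).
\]
For reduced $P$ it is the object of $A$-module endomorphisms of $A$, as in
\cite{Tho}.
\end{definition}

\begin{example}\label{ex:corners}
Fix $p,q\ge0$. For $R\subset\{1,\dots,q\}$ let $\square^R$ be the product of
$(-1,1)^p$ with $q$ intervals, the $i$th being $[0,1)$ if $i\in R$ and $(-1,1)$
otherwise. The operad $E_{p,q}$ of \emph{little cubes with corners} has the
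subsets $R$ as colors. Its operations are the rectilinear open embeddings
$\coprod_i\square^{R_i}\to\square^R$. Thus $E_{p,0}=E_p$, and $E_{p,1}$ is the
unital swiss cheese operad. For $q\ge1$ there are non-invertible unary
operations, so $E_{p,q}$ is not coherent.

By \cite[theorem B]{CS}, $E_{p+r,q+s}$ algebras are the same as $E_{r,s}$
algebras in $E_{p,q}$ algebras. An $E_{0,1}$ algebra is an associative algebra
with a pointed module, and the pointing is no data when the unit is initial. So
for $P=E_{p,q}$, an action of $B$ on $A$ is an $E_{p,q+1}$ algebra extending the
$E_{p+1,q}$ algebra $B$ and the $E_{p,q}$ algebra $A$. For $q=0$ this is a swiss
cheese action.
\end{example}

\begin{definition}
Let $x$ and $c$ be colors and $y=(y_1,\dots,y_n)$ a list of colors. Write
$y^{i,z}$ for $y$ with its $i$th entry replaced by $z$. The associated
\emph{filling square} is
\begin{equation}\label{eq:filling}
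\begin{tikzcd}[column sep=small]
\displaystyle\coprod_{i=1}^n\int^{z\in K}\!P(y^{i,z};c)\times P(x,y_i;z)\ar[r]\ar[d]
&\displaystyle\coprod_{i=1}^n\int^{z\in K}\!P(y^{i,z};c)\times P(x;z)\times P(y_i;z)\ar[d]\\
P(x,y;c)\ar[r]&P(x;c)\times P(y;c).
\end{tikzcd}
\end{equation}
The horizontal maps are restrictions and the left map is composition. The right
map sends $(\sigma,a,b)$ to $(\sigma|_i\circ a,\;\sigma\circ_ib)$, where
$\sigma|_i$ is the restriction to the $i$th input.
\end{definition}

\begin{example}\label{ex:disk}
For reduced $P$ the filling square is
\begin{equation}\label{eq:redfilling}
\begin{tikzcd}
\coprod_{i=1}^nP(n)\times P(2)\ar[r]\ar[d,"\circ_i"']&\coprod_{i=1}^nP(n)\ar[d]\\
P(n+1)\ar[r]&P(n).
\end{tikzcd}
\end{equation}
Take $P=E_m$ with $1\le m<\infty$. Over a point of $P(n)$, the pushout is a disk
with $n$ holes in which each hole has been coned off. This is contractible, so
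the square is a pushout. For $m=0$ and $m=\infty$ it is a pushout by inspection.
\end{example}

\subsection{Statement of main theorem}

\begin{theorem*}[Informal statement]
A unital operad satisfies the swiss cheese conjecture in a stable category
exactly when the space of ways to add an input to an operation looks, in that
category, like a disk with one hole for each existing input.
\end{theorem*}

For the precise statement, consider four conditions on the pair $(P,\C)$.
\begin{itemize}
\item[(K)] For every $P$ algebra $A$ in $\C$, the homotopy category of $\Act(A)$
has a final object.
\item[(H)] For every $P$ algebra $A$ in $\C$, the object $\Hoch(A)$ has a
$P\otimes E_1$ algebra structure and an action on $A$ which induce an equivalence
\[
\Alg_{P\otimes E_1}(\C)_{/\Hoch(A)}\simeq\Act(A).
\]
\item[(Z)] Every map of $P$ algebras in $\C$ has a centralizer.
\item[(F)] Every filling square becomes a pushout in $\C$.
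\end{itemize}
Condition (K) is Kontsevich's formulation, (H) is that of Thomas, and (Z) is
Lurie's. Each of (H) and (Z) implies (K).

\begin{theorem}[The range of the swiss cheese conjecture]\label{thm:main}
Let $P$ be any unital operad. If $\C$ is stable, then \textup{(K), (H), (Z)} and
\textup{(F)} are equivalent. For arbitrary $\C$, condition \textup{(K)} in $\C$
implies all four conditions in $\C^{\st}$.
\end{theorem}

\begin{theorem}\label{thm:reduced}
Let $P$ be a reduced operad.
\begin{enumerate}
\item Let $k$ be a field. The four conditions hold in the derived
$\infty$-category of $k$ if and only if there is an isomorphism of operads
$H_*(P;k)\cong H_*(E_m;k)$ for some $0\le m\le\infty$.
\item If \textup{(K)} holds in spaces, then such an isomorphism exists for every
field $k$, with $m$ allowed to depend on $k$. Conversely, if such isomorphisms
exist and every $P(n)$ is simply connected, then \textup{(H)} and \textup{(Z)}
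hold in every $\C$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:corners}
For all $p,q\ge0$, the operad $E_{p,q}$ satisfies \textup{(H)} and \textup{(Z)}
in every $\C$. Thus the Hochschild object of an $E_{p,q}$ algebra is the
universal $E_{p+1,q}$ algebra acting on it through $E_{p,q+1}$.
\end{theorem}

The proofs turn on a single map $t(V,W)$, from a pushout of free algebras to
$F(V)\otimes F(W)$. If $t$ is an equivalence, then (H) and (Z) hold
(proposition~\ref{prop:sufficient}). Condition (F) describes the part of $t$
which is linear in $V$ (lemma~\ref{lem:components}). Condition (K) controls the
part which is quadratic in $V$ (corollary~\ref{cor:necessary}). In a stable
category, either part controls all of $t$ (theorem~\ref{thm:shift}).

\section{Hochschild cohomology from free algebras}\label{sec:free}

\subsection{Weights}

\begin{notation}
For a finite set $I$, let $\C[I]$ be the $\infty$-category of families
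$(X_J)_{J\subset I}$ of objects of $\C$, with
\[
(X\otimes Y)_J=\coprod_{J=J_1\sqcup J_2}X_{J_1}\otimes Y_{J_2}.
\]
We call $J$ the \emph{weight} and $I$ the \emph{top weight}. We write $\e_iX$ for
$X$ placed in weight $\{i\}$, and regard $\C$ as the part of weight $\emptyset$.
Restriction $\C[I]\to\C[I']$ to a subset $I'$ is a base change. Giving
$\Fun(\N^I,\C)$ the Day convolution, we have two more base changes,
\[
\C[I]\xleftarrow{\ \pi\ }\Fun(\N^I,\C)\xrightarrow{\ \Tot\ }\C.
\]
Here $\pi$ keeps the weights in $\{0,1\}^I$, and $\Tot$ is the coproduct of all
weights. The right adjoint $j$ of $\pi$ extends by final objects. It is lax
symmetric monoidal and $\pi j\simeq\id$.

If $\J$ is an upward closed family of subsets of $I$, a \emph{$\J$-map} is a map
which is an equivalence in every weight outside $\J$. Tensor products and
colimits of $\J$-maps are $\J$-maps.
\end{notation}

\begin{lemma}\label{lem:pushout}
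Let $\J$ and $\J'$ be upward closed families such that every member of $\J$ meets
every member of $\J'$.
\begin{enumerate}
\item Call a pushout square in $\C[I]$ \emph{exact} if its horizontal maps are
$\J$-maps and its vertical maps are $\J'$-maps. The entrywise tensor product of
two exact squares is exact.
\item Let $R\to R'$ be a $\J$-map and $R\to R''$ a $\J'$-map of algebras in
$\C[I]$. A square of algebras extending these maps is a pushout if and only if
its underlying square in $\Fun(K,\C[I])$ is a pushout.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ and $\beta$ be exact, and consider a summand
$\alpha_{J_1}\otimes\beta_{J_2}$ with $J_1,J_2$ disjoint. If neither set is in
$\J$, its horizontal maps are equivalences. If neither is in $\J'$, its vertical
maps are equivalences. Otherwise, by disjointness, one of the sets lies in both
families and the other lies in neither. Then the summand is a pushout square
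tensored with a square of equivalences. In all cases it is a pushout.

(2) Colimits of exact squares are exact. So by (1) and \eqref{eq:F}, the functor
$F$ preserves squares which are exact at each color. Let $\alpha_r$ be the pushout
square of $F^rR'\leftarrow F^rR\to F^rR''$ in $\Fun(K,\C[I])$; it is exact. Bar
resolutions exhibit the pushout square of algebras as the geometric realization
of the squares $F(\alpha_r)$. Its underlying square is therefore exact. The
converse follows because the forgetful functor is conservative.
\end{proof}

\subsection{The tensor product of two free algebras}

For $V,W\in\Fun(K,\C)$, let
\[
S(V,W)(c)=\int^{x,y\in K}P(x,y;c)\otimes V(x)\otimes W(y)
\]
be the summand of $F(V\sqcup W)$ which is linear in both variables. The canonical
map $F(V\sqcup W)\to F(V)\otimes F(W)$ carries it to the summand $V\otimes W$. We
obtain a square of algebras
\begin{equation}\label{eq:free}
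\begin{tikzcd}
F(S(V,W))\ar[r]\ar[d]&F(V\otimes W)\ar[d]\\
F(V\sqcup W)\ar[r]&F(V)\otimes F(W).
\end{tikzcd}
\end{equation}

\begin{definition}
Let $T(V,W)$ be the pushout of the first three terms of \eqref{eq:free}, and let
$t(V,W)\colon T(V,W)\to F(V)\otimes F(W)$ be the induced map. This construction is
symmetric in $V$ and $W$ and commutes with base change. The functor
$V\mapsto T(V,W)$ to $\Alg(\C)_{F(W)/}$ preserves colimits.

Let $I$ be a finite set with a color attached to each element. We use the same
symbol for an element and its color. For $X\subset I$ put
\[
V_X=\coprod_{x\in X}\e_x\,P(x;-)\otimes\one\ \in\ \Fun(K,\C[I]).
\]
If $I=X\sqcup Z$, the top weight of $t(V_X,V_Z)$, formed in $\Spc[I]$, is a map of
spaces
\[
t(X|Z)\colon T(X|Z;c)\longrightarrow P(X;c)\times P(Z;c)
\]
for each color $c$. We call $t(X|Z)$ a \emph{component} of \emph{degree} $|I|$. It
is \emph{invertible in $\C$} if it becomes an equivalence in $\C$ for every $c$.
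\end{definition}

\begin{lemma}\label{lem:components}\leavevmode
\begin{enumerate}
\item For any $V$ and $W$, the map underlying $t(V,W)$ is
\[
\coprod_{a,b\ge0}\Big(\int^{X\in K^a,\,Z\in K^b}t(X|Z)\otimes
\bigotimes_{x\in X}V(x)\otimes\bigotimes_{z\in Z}W(z)\Big)_{h(\Sigma_a\times\Sigma_b)}.
\]
\item The component $t(x|y_1,\dots,y_n)$ is the map from the pushout of the
filling square \eqref{eq:filling} to its last term.
\item Components with $X$ or $Z$ empty, and components of degree at most $2$, are
equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The universal pair $(V,W)$ lives in presheaves of spaces on the free symmetric
monoidal $\infty$-category on $K\sqcup K$. The base change classifying a given
pair sends a presheaf $M$ to the displayed formula, with $M(X|Z)$ in place of
$t(X|Z)$. Apply this to the universal map $t$. Taking the pair $(V_X,V_Z)$ and
using the Yoneda lemma identifies the values of the universal map with the
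components.

(2) Put $Y=\{y_1,\dots,y_n\}$ and rewrite \eqref{eq:free} as
\begin{equation}\label{eq:oneletter}
\begin{tikzcd}
F(S(V_x,V_Y)\sqcup V_Y)\ar[r]\ar[d]&F((V_x\otimes V_Y)\sqcup V_Y)\ar[d]\\
F(V_x\sqcup V_Y)\ar[r]&F(V_x)\otimes F(V_Y).
\end{tikzcd}
\end{equation}
The pushout of the first three terms is still $T(V_x,V_Y)$. All four maps are
$\J$-maps, where $\J$ consists of the subsets containing $x$. By
lemma~\ref{lem:pushout} with $\J'=\J$, the pushout is computed on underlying
objects. By \eqref{eq:F}, the top weight of \eqref{eq:oneletter} is
\eqref{eq:filling}.

(3) If $V$ or $W$ is initial, then $t$ is an identity. For $n=1$ both vertical
maps of \eqref{eq:filling} are equivalences, by the Yoneda lemma.
\end{proof}

We postpone the proof of the next result to section~\ref{sec:shift}.

\begin{theorem}\label{thm:shift}
Let $\C$ be stable and $n\ge2$. Suppose that all components of degree at most $n$
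are invertible in $\C$. If the components $t(X|Z)$ of degree $n+1$ with $|X|=1$
are invertible in $\C$, then so are all components of degree $n+1$. The same holds
with $|X|=2$ in place of $|X|=1$.
\end{theorem}

\subsection{The universal property}

\begin{proposition}\label{prop:sufficient}
If all components are invertible in $\C$, then \textup{(Z)} and \textup{(H)} hold
in $\C$. Stability is not needed.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:components}(1), $t(V,W)$ is always an equivalence, both in $\C$
and after any base change. Consider the natural map
\[
(B\otimes A)\sqcup_A(B'\otimes A)\longrightarrow(B\sqcup B')\otimes A.
\]
It is an equivalence when $A$, $B$ and $B'$ are free, because $T(-,W)$ preserves
coproducts. Both sides commute with geometric realizations, so it is always an
equivalence. The functor $-\otimes A\colon\Alg(\C)\to\Alg(\C)_{A/}$ also preserves
the initial object and sifted colimits. Hence it preserves all colimits and has a
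right adjoint. This proves (Z), and shows that $\Act(A)$ has a final object.

It remains to identify the underlying object. For $f\colon A\to A'$, the object
underlying the centralizer represents
\[
M_f(V)=\map_{A/}(F(V)\otimes A,A').
\]
The right adjoint of $\Tot\colon\Fun(\N,\C)\to\C$ sends $A'$ to the polynomial
algebra $A'[s]$, which has a copy of $A'$ in each weight. So
$M_f(V)=\map_{A/}(F(sV)\otimes A,A'[s])$, and applying $\pi$ gives a natural map
\[
M_f(V)\longrightarrow\map_{A/}\big(F(\e V)\otimes A,\;A'[\e]\big).
\]
Suppose $A=F(W)$. Using the pushouts $T(sV,W)$ and $T(\e V,W)$, both sides become
\[
\map(V,A')\times_{\map(S(V,W),A')}\map(V\otimes W,A'),
\]
and the map becomes the identity. For fixed $A'$, both sides turn geometric
realizations in $A$ into limits. So the map is an equivalence for every $f$.
Taking $f=\id_A$, the final object of $\Act(A)$ has underlying object $\Hoch(A)$.
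A right fibration with a final object is a slice, which gives (H).
\end{proof}

\section{Amalgamating two actions}\label{sec:amalgam}

We now assume (K) and extract information about $P$. The idea is to build an
algebra with two unrelated actions, and to ask that they come from one action.
Unless we say otherwise, colimits in this section are colimits of $P$ algebras.

\subsection{Pairs of actions}

Let $B_1$ and $B_2$ be $P\otimes E_1$ algebras, and let $B$ be their coproduct as
$P\otimes E_1$ algebras.

\begin{lemma}\label{lem:amalgam}
Assume \textup{(K)}, and let $Y$ be a $P$ algebra. Any actions of $B_1$ and $B_2$
on $Y$ extend to an action of $B$. Two actions of $B$ on $Y$ are equivalent if
their restrictions to each $B_i$ are equivalent.
\end{lemma}

\begin{proof}
Let $Z$ be final in the homotopy category of $\Act(Y)$. Actions of the $B_i$ are
pulled back along maps $B_i\to Z$, and these define a map $B\to Z$. Two actions
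of $B$ are pulled back along maps $f,f'\colon B\to Z$. If their restrictions to
$B_i$ are equivalent, then finality gives $f|_{B_i}\simeq f'|_{B_i}$. When this
holds for both $i$ we get $f\simeq f'$.
\end{proof}

\begin{definition}
For a $P$ algebra $A$, use the units of the $B_i$ to form
\[
N(A)=(B_1\otimes A)\sqcup_A(B_2\otimes A),\qquad
\Lambda(A)=(B_1\otimes B_2\otimes A)\sqcup_{N(A)}(B_2\otimes B_1\otimes A).
\]
Suppose $B_1$ and $B_2$ act on $Y$. A \emph{linear map} $\Lambda(A)\to Y$ is a map
of algebras, together with the structure of a $B_1$-module map on its restriction
to $B_1\otimes B_2\otimes A$ and that of a $B_2$-module map on its restriction to
$B_2\otimes B_1\otimes A$.
\end{definition}

\begin{lemma}\label{lem:linear}
The space of linear maps $\Lambda(A)\to Y$ extending a given map $A\to Y$ is
contractible.
\end{lemma}

\begin{proof}
Put $M_i=\map_{A/}(B_i\otimes A,Y)$, and let $e_i\in M_i$ be the unique
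$B_i$-module map under $A$. Then $\map_{A/}(N(A),Y)=M_1\times M_2$. A $B_1$-module
map $B_1\otimes B_2\otimes A\to Y$ under $A$ is the same as its restriction to
$B_2\otimes A$, and it restricts to $e_1$ on $B_1\otimes A$. The other factor is
symmetric. So the space in question is the fiber product of $\{e_1\}\times M_2$
and $M_1\times\{e_2\}$ over $M_1\times M_2$, which is contractible.
\end{proof}

In particular there is a canonical linear map
$\varphi_A\colon\Lambda(A)\to B\otimes A$ under $A$. The next lemma is our source
of actions.

\begin{lemma}\label{lem:transfer}
Let $I$ be nonempty, and let $D$ be a $P\otimes E_1$ algebra in $\C[I]$ whose unit
is an equivalence in weight $\emptyset$. Suppose $D$ acts on $X$, and let
$f\colon X\to Y$ be a map of $P$ algebras which is an equivalence below the top
weight. Then $D$ acts on $Y$ so that $f$ is a module map. Any two such actions are
equivalent.
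\end{lemma}

\begin{proof}
Apply lemma~\ref{lem:pushout} with $\J=\{I\}$ and $\J'$ the family of nonempty
subsets. For every $r$ it gives
\begin{equation}\label{eq:transfer}
(D^{\otimes r}\otimes X)\sqcup_XY\simeq D^{\otimes r}\otimes Y.
\end{equation}
Let $X_r=D^{\otimes(r+1)}\otimes X$ be the bar resolution of the module $X$. The
degeneracies give a map to $X_\bullet$ from the constant simplicial module
$D\otimes X$. Push $X_\bullet$ out along $D\otimes f$ in $D$-modules. By
\eqref{eq:transfer}, the result $Y_\bullet$ is in degree $r$ the free module on
$D^{\otimes r}\otimes Y$. Its realization $Y'$ is the pushout of modules
$X\sqcup_{D\otimes X}(D\otimes Y)$.

By \eqref{eq:transfer} again, $Y_\bullet\simeq X_\bullet\sqcup_XY$ as simplicial
$P$ algebras. Hence $Y\to Y'$ is an equivalence of $P$ algebras under $X$, which
gives the action. For any other such action on $Y$, the universal property of
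$Y'$ supplies a module map $Y'\to Y$ over the identity of $Y$.
\end{proof}

\subsection{Final actions and the components of $t$}

Let $I=\{x_1,x_2\}$, with arbitrary colors, and let $D_i=F(V_{x_i})$ in
$\Alg(\C[I])$. For $A\in\Alg(\C)$ consider
\[
\theta_A\colon(D_1\otimes A)\sqcup_A(D_2\otimes A)\longrightarrow(D_1\sqcup D_2)\otimes A.
\]

\begin{proposition}\label{prop:theta}
If \textup{(K)} holds in $\C$, then $\theta_A$ becomes an equivalence in
$\C^{\st}[I]$.
\end{proposition}

\begin{proof}
Among algebras in $\C[\e]$ whose weight $\emptyset$ part is $\one$, the tensor
product is the coproduct, by lemma~\ref{lem:pushout}. So each such algebra is a
commutative algebra object of $\Alg(\C[\e])$. This makes $D_1$ and $D_2$ into
$P\otimes E_1$ algebras.

Put $B_i=jD_i$, and form $B$ and $\varphi_A\colon\Lambda(A)\to B\otimes A$ in
$\Fun(\N^I,\C)$. Write $\psi\colon L\to M$ for $\pi\varphi_A$. Since $\pi$ is a
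base change, $L$ is the construction $\Lambda(A)$ for $D_1$ and $D_2$, and $\pi B$
is the coproduct of $D_1$ and $D_2$ as $P\otimes E_1$ algebras. On restricting to
$\C[\{x_1\}]$ or $\C[\{x_2\}]$, one of the $D_i$ becomes $\one$. It follows that
$\psi$, and all maps in the pushout square defining $L$, are equivalences below
the top weight.

We first show that $\psi$ is an equivalence after stabilizing. The point of
stabilizing is that each weight of a graded object becomes a direct summand of its
total object.

\emph{The map $\psi_I$ has a retraction.} Apply lemma~\ref{lem:transfer} to the
maps $D_1\otimes D_2\otimes A\to L$ and $D_2\otimes D_1\otimes A\to L$. We get
actions of $D_1$ and $D_2$ on $L$ for which $\id_L$ is linear. Then $B_1$ and
$B_2$ act on $jL$, and the unit $u\colon\Lambda(A)\to jL$ is linear. By
lemma~\ref{lem:amalgam}, the actions of the $\Tot B_i$ on $\Tot jL$ extend to
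their coproduct $\Tot B$. The resulting composite
\[
\Tot\Lambda(A)\xrightarrow{\ \Tot\varphi_A\ }\Tot B\otimes A\longrightarrow\Tot jL
\]
is linear and agrees with $\Tot u$ on $A$. By lemma~\ref{lem:linear} it is
homotopic to $\Tot u$. Now stabilize and take the summands of weight $(1,1)$.
This factors the identity of $L_I$ through $\psi_I$, and gives a retraction $r$.

\emph{The retraction is an inverse.} Let $Y=M\sqcup_LM$, with coprojections $g$
and $g'$. By lemma~\ref{lem:pushout}, $Y_I=M_I\sqcup_{L_I}M_I$, and $g$ and $g'$
are equivalences below the top weight. Lemma~\ref{lem:transfer} gives two actions
of $\pi B$ on $Y$, one making $g$ a module map and one making $g'$ a module map.

For both actions, the composite $D_1\otimes D_2\otimes A\to L\to Y$ is a
$D_1$-module map. This composite is an equivalence below the top weight. So the two
restrictions to $D_1$ are equivalent, by the last statement of
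lemma~\ref{lem:transfer}. The same holds for $D_2$. By lemma~\ref{lem:amalgam},
the two actions of $\Tot B$ on $\Tot jY$ are equivalent.

Therefore the two module maps $\Tot B\otimes A\to\Tot jY$ extending the given map
on $A$ are homotopic. These are induced by $g$ and by $g'$. After stabilizing, we
conclude that $g_I\simeq g'_I$. Composing with
$(\id,\psi_Ir)\colon M_I\sqcup_{L_I}M_I\to M_I$ gives $\id\simeq\psi_Ir$. So $\psi$
is an equivalence in $\C^{\st}[I]$.

This holds for every $A$, including $A=\one$. From now on work in $\C^{\st}[I]$,
with $\Lambda$ formed from $D_1$ and $D_2$. By lemma~\ref{lem:linear}, $\psi$
factors as
\[
\Lambda(A)\longrightarrow\Lambda(\one)\otimes A\longrightarrow\pi B\otimes A.
\]
The second map is an equivalence by the case $A=\one$, so the first is one too. By
lemma~\ref{lem:pushout} with $\J=\J'=\{I\}$, both $\Lambda(A)$ and $\Lambda(\one)$
are pushouts of underlying objects. The first map is induced on these pushouts by
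$\theta_A$ and by the identities of $D_1\otimes D_2\otimes A$ and
$D_2\otimes D_1\otimes A$. Its cofiber is thus the suspension of the cofiber of
$\theta_A$. Hence $\theta_A$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:necessary}
If \textup{(K)} holds in $\C$, then all components are invertible in $\C^{\st}$.
\end{corollary}

\begin{proof}
Suppose this is known in degrees at most $n$, where $n\ge2$. Let $Z$ be a colored
set with $n-1$ elements. Apply proposition~\ref{prop:theta} to the free algebra on
$\coprod_{z\in Z}P(z;-)\otimes\one$. Giving each generator its own weight lifts
the stabilized map $\theta$ to $\Fun(\N^Z,\C^{\st}[I])$. The lift is an
equivalence, because $\Tot$ is conservative in the stable case. Applying $\pi$, we
see that $\theta_A$ is an equivalence for $A=F(V_Z)$ in $\C^{\st}[I\sqcup Z]$.

Now $t(V_I,V_Z)$ is the composite
\[
T(V_{x_1},V_Z)\sqcup_AT(V_{x_2},V_Z)\longrightarrow
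(D_1\otimes A)\sqcup_A(D_2\otimes A)\xrightarrow{\ \theta_A\ }(D_1\sqcup D_2)\otimes A.
\]
The maps $t(V_{x_i},V_Z)$ involve only components of degree at most $n$, so the
first arrow is an equivalence. Hence $t(x_1,x_2|Z)$ is invertible in $\C^{\st}$.
Theorem~\ref{thm:shift} completes the induction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $\C$ be stable. By lemma~\ref{lem:components}, theorem~\ref{thm:shift} and
induction on the degree, (F) holds if and only if all components are invertible in
$\C$. Proposition~\ref{prop:sufficient} then shows that (F) implies (H) and (Z),
and each of these implies (K). Finally, for any $\C$,
corollary~\ref{cor:necessary} shows that (K) in $\C$ implies (F) in $\C^{\st}$.
\end{proof}

\section{Little disks and corners}\label{sec:examples}

\subsection{Recognizing the little disks operads}

Let $P$ be reduced, let $k$ be a field, and put $H(n)=H_*(P(n);k)$. If $P(2)$ is
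empty, then so is $P(n)$ for all $n\ge2$, and $P=E_0$. Assume from now on that
$P(2)$ is nonempty. Let $U=\ker(H(2)\to H(1))$ be its reduced homology, and let
$\iota$ denote the involution which exchanges the two inputs.

For $n\ge1$, both horizontal maps of \eqref{eq:redfilling} have sections. So (F)
over $k$ says that for all $n\ge1$, composition gives an isomorphism
\begin{equation}\label{eq:homfilling}
\bigoplus_{i=1}^nH(n)\otimes U\xrightarrow{\ \cong\ }\ker\big(H(n+1)\to H(n)\big).
\end{equation}
We write $x_{ij}\colon P(n)\to P(2)$ for the restriction to the inputs $i$ and $j$,
in that order. Thus $x_{ji}\simeq\iota x_{ij}$.

\begin{lemma}\label{lem:sphere}
If \eqref{eq:homfilling} holds for $n=2$, then either $U=0$, or
$H(2)\cong H_*(S^{m-1};k)$ for some $m\ge1$. The isomorphism respects the
coproduct, and carries $\iota$ to the antipodal map.
\end{lemma}

\begin{proof}
For a cyclic permutation $(i,j,l)$ of $(1,2,3)$, let
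$c_{ij}\colon P(2)\times P(2)\to P(3)$ send $(a,b)$ to the operation which
combines the inputs $i,j$ by $a$, and then combines the result with $l$ by $b$.
Let $p_j=(x_{ji},x_{jl})\colon P(3)\to P(2)\times P(2)$. Up to homotopy,
\[
p_jc_{ij}(a,b)=(\iota a,b),\qquad p_jc_{jl}(a,b)=(b,a),\qquad
p_jc_{li}(a,b)=(\iota b,\iota b).
\]
In homology, the third map vanishes on $U\otimes H(2)$. Let $s$ be the graded
symmetry of $H(2)\otimes H(2)$, and put $\rho=s(\iota\otimes1)$. Then
$\rho^2=\iota\otimes\iota$, so $\rho^4=1$.

Take $u\in U\otimes U$. The class $c_{12}u$ is killed by $x_{12}$. So
\eqref{eq:homfilling} gives
\[
c_{12}u=c_{23}u'+c_{31}u''\qquad\text{for some }u',u''\in U\otimes H(2).
\]
Applying $p_2$, $p_1$ and $p_3$ in turn gives
\[
(\iota\otimes1)u=su',\qquad su=(\iota\otimes1)u'',\qquad0=(\iota\otimes1)u'+su''.
\]
That is, $u'=\rho u$, $u''=\rho^{-1}u$ and $\rho u'+u''=0$. Hence $\rho^3=-1$ on
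$U\otimes U$. Since $\rho^4=1$, we get $\rho=-1$ there. Explicitly,
\[
(-1)^{|a||b|}\,b\otimes\iota a=-a\otimes b\qquad\text{for homogeneous }a,b\in U.
\]
Any two nonzero homogeneous elements are therefore proportional, so $\dim U\le1$.
If $U$ is spanned by $a$ in degree $m-1$, then $\iota a=(-1)^ma$. For $m\ge2$ the
class $a$ is primitive for degree reasons, and we are done.

For $m=1$ the space $P(2)$ has two $k$-acyclic components, and we must show that
$\iota$ exchanges them. Suppose it fixes both. The maps $c_{ij}$ then realize every
value of $(x_{12},x_{13},x_{23})$ in $(\pi_0P(2))^3$, because any such triple has
two equal entries. So $\dim H(3)\ge8$, whereas \eqref{eq:homfilling} gives
$\dim H(3)=6$.
\end{proof}

\begin{lemma}\label{lem:determined}
If \eqref{eq:homfilling} holds for all $n$, then the operad $H$ is determined up
to isomorphism by the coalgebra $H(2)$ with its involution.
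\end{lemma}

\begin{proof}
Consider the maps $r_n=(x_{ij})_{i<j}\colon P(n)\to P(2)^{\binom n2}$, analogous to
the direction maps used by Sinha \cite{Sin}. The restriction of
$\sigma\circ_l\tau$ to a pair of inputs is $x_{ij}\tau$, $x_{lj}\sigma$ or
$x_{ij}\sigma$, according as both, only $i$, or neither of them is an input of
$\tau$. These formulas make the vector spaces $H(2)^{\otimes\binom n2}$ into an
operad, using only the coproduct, counit and involution of $H(2)$. The maps $r_n$
induce a map of operads, which is bijective in arities at most $2$. By
\eqref{eq:homfilling}, $H$ is generated in these arities. It remains to show that
each $r_n$ is injective in homology, for then $H$ is the suboperad generated in
arities at most $2$.

Assume this for $r_n$, and let $w\in H(n+1)$ be killed by $r_{n+1}$. Number the new
input $0$. The restriction of $w$ to $H(n)$ is killed by $r_n$, so it is zero.
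Hence $w=\sum_iw_i$ with $w_i\in H(n)\otimes U$, as in \eqref{eq:homfilling}.
Consider the map $P(n+1)\to P(n)\times P(2)$ given by restriction and by $x_{0j}$.
On the $i$th copy of $P(n)\times P(2)$ it is the identity if $i=j$, and it factors
through $P(n)$ otherwise. So it sends $w$ to $w_j$. Its composite with
$r_n\times\id$ factors through $r_{n+1}$, and $r_n\times\id$ is injective in
homology. Hence $w_j=0$ for all $j$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:reduced}]
(1) The case $P(2)=\emptyset$ corresponds to $m=0$. Otherwise, condition
\eqref{eq:homfilling} depends only on the operad $H$, and it holds for $E_m$ by
example~\ref{ex:disk}. Conversely, if it holds for $P$, then
lemmas~\ref{lem:sphere} and~\ref{lem:determined} give $H\cong H_*(E_m;k)$, with
$m=\infty$ when $U=0$. Now apply theorem~\ref{thm:main}.

(2) By theorem~\ref{thm:main}, (K) in spaces implies (F) in spectra, and so over
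every field. Then (1) applies.

For the converse, (1) and corollary~\ref{cor:necessary} show that every component
is a homology isomorphism over every field, hence over $\mathbb Z$. Its target
$P(X)\times P(Z)$ is simply connected. We claim that its source is too. The pushout
$T(V_X,V_Z)$ is the realization of the simplicial algebra
\[
[r]\longmapsto F\big(V_X\sqcup V_Z\sqcup S(V_X,V_Z)^{\sqcup r}\sqcup(V_X\otimes V_Z)\big).
\]
In the top weight, each term is a disjoint union of products of spaces $P(n)$,
indexed by a set which does not depend on $P$. So the map from $P$ to the
commutative operad induces in each simplicial degree a map with simply connected
fibers. It therefore induces isomorphisms on $\pi_0$ and $\pi_1$ of the
realizations. For the commutative operad we have $S(V,W)=V\otimes W$, so
$T(V,W)=F(V\sqcup W)$ and the realization is a point. This proves the claim.

By Whitehead's theorem all components are equivalences of spaces.
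Proposition~\ref{prop:sufficient} now applies in every $\C$.
\end{proof}

Since coherent operads satisfy (Z) \cite[theorem 5.3.1.14]{HA}, we obtain a
restriction on that class.

\begin{corollary}
Over any field, a reduced coherent operad has the homology operad of $E_m$ for
some $0\le m\le\infty$.\qed
\end{corollary}

\begin{example}
Condition (K) fails in spaces, and over every field, for the aritywise product
$E_a\times E_b$ with $1\le a,b<\infty$, since $\dim U=3$. It also fails for the
operad of commutative unital magmas from the introduction, since $U=0$ but
$\dim H(3)=3$.
\end{example}

\subsection{Swiss cheese with corners}

We use one further result of Lurie: for $P=E_m$ with $0\le m<\infty$, the square
\eqref{eq:free} is a pushout in every $\C$ \cite[theorem 5.3.3.3]{HA}.

\begin{proof}[Proof of theorem~\ref{thm:corners}]
Let $P=E_{p,q}$. By proposition~\ref{prop:sufficient} it suffices to show that
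$t(V_X,V_Z)$ is an equivalence in $\Spc[I]$.

For colors $R\subset c$, the cube $\square^c$ has an open face on which, among the
coordinates in $c$, exactly those in $R$ vanish. Its dimension is $d_R=p+q-|R|$.
The origin of an embedded cube of color $R$ lies on this face. Shrinking cubes to
their origins identifies $P(z_1,\dots,z_n;c)$, when all $z_i\subset c$, with the
product over $R\subset c$ of the configuration spaces of $n_R$ points on these
faces. Here $n_R$ is the number of inputs of color $R$.

Let $P_0\subset P$ consist of the operations whose inputs all have the color of the
output. It is the disjoint union of the operads $E_{d_R}$. Choose an operation
$\mu_c$ with output $c$ and one input of each color $R\subset c$. Composition with
$\mu_c$ is an equivalence
\begin{equation}\label{eq:faces}
\prod_{R\subset c}E_{d_R}(n_R)\xrightarrow{\ \simeq\ }P(z_1,\dots,z_n;c).
\end{equation}
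Let $\Ind$ be left adjoint to the restriction from $P$ algebras to $P_0$ algebras.
The operation $\mu_c$ gives a natural map
$\bigotimes_{R\subset c}A(R)\to(\Ind A)(c)$. By \eqref{eq:F} and \eqref{eq:faces}
it is an equivalence for free $A$, and by geometric realization it is one for all
$A$. Consequently the canonical map
$\Ind(A\otimes A')\to\Ind A\otimes\Ind A'$ is an equivalence.

Use a subscript $0$ for constructions made with $P_0$, and let $\Lan$ be left Kan
extension from the set of colors to $K$. Then $\Ind F_0=F\Lan$. The objects $V_X$
and $V_Z$ have the form $V=\Lan V_0$ and $W=\Lan W_0$. We claim that
\[
\begin{tikzcd}
\Lan S_0(V_0,W_0)\ar[r]\ar[d]&\Lan(V_0\otimes W_0)\ar[d]\\
S(V,W)\ar[r]&V\otimes W
\end{tikzcd}
\]
is a pushout. By bilinearity we may take $V_0$ and $W_0$ to be points supported at
single colors $x$ and $y$. If $x\ne y$, the top row is empty, and the bottom map
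$P(x,y;c)\to P(x;c)\times P(y;c)$ is an equivalence. If $x=y$, the vertical maps
are $P(x;c)\times P(x,x;x)\to P(x,x;c)$ and $P(x;c)\to P(x;c)^2$, and both are
equivalences. This proves the claim.

Pasting $F$ of this square onto \eqref{eq:free} gives
$T(V,W)\simeq\Ind T_0(V_0,W_0)$. Since $\Ind$ preserves tensor products, $t(V,W)$
is identified with $\Ind t_0(V_0,W_0)$. The latter is an equivalence by Lurie's
result, applied to each $E_{d_R}$. The last sentence of the theorem is
example~\ref{ex:corners}.
\end{proof}

\section{Moving a generator across the tensor product}\label{sec:shift}

It remains to prove theorem~\ref{thm:shift}. In this section $\C$ is stable. We
first express the cofiber of a component through indecomposables. Then we compare
two neighboring components with a tensor product of three free algebras.

\subsection{Indecomposables}

Call an algebra $R$ in $\C[I]$ \emph{connected} if its unit is an equivalence in
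weight $\emptyset$. Projection to that weight is then a natural augmentation, with
ideal $\bar R$. Let $Q$ be the functor of indecomposables on augmented algebras,
left adjoint to the trivial square-zero extension. It preserves colimits, and
$QF(V)=V$ when $V_\emptyset=0$. The bar resolution computes $QR$ as the
realization of $[r]\mapsto\bar F^r\bar R$, where $\bar F$ is the part of
\eqref{eq:F} with $n\ge1$. The next lemma is a form of the standard Hurewicz
argument for indecomposables; compare \cite{HH}.

\begin{lemma}\label{lem:hurewicz}
Let $I$ be nonempty, and let $f\colon R\to R'$ be a map of connected algebras which
is an equivalence below the top weight. Then $\cofib(f)_I\simeq\cofib(Qf)_I$.
\end{lemma}

\begin{proof}
If $V_\emptyset=0$, then $\bar F(V)_J$ is the sum of $V_J$ and of terms which
involve only proper subsets of $J$. So each map $\bar F^r\bar R\to\bar F^r\bar R'$
is an equivalence below the top weight. In the top weight, the unit of the monad
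identifies its cofiber with $\cofib(f)_I$. These identifications are the iterated
degeneracies out of degree $0$. Hence the simplicial object of cofibers is
constant.
\end{proof}

If $V_\emptyset=W_\emptyset=0$, then applying $Q$ to the definition of $T$ gives
\begin{equation}\label{eq:QT}
QT(V,W)=(V\oplus W)\sqcup_{S(V,W)}(V\otimes W).
\end{equation}

\subsection{Proof of theorem~\ref{thm:shift}}

Suppose first that $n=2$. Exchanging $X$ and $Z$ exchanges the components of degree
$3$ with $|X|=1$ and those with $|X|=2$. The others are equivalences by
lemma~\ref{lem:components}(3). So we may assume $n\ge3$.

Let $I=X\sqcup Z$ have $n+1$ elements. The map $t(V_X,V_Z)$ is an equivalence below
the top weight, by hypothesis. By \eqref{eq:QT}, $QT(V_X,V_Z)$ vanishes in the top
weight. Lemma~\ref{lem:hurewicz} therefore gives, in $\Fun(K,\C)$,
\begin{equation}\label{eq:cofib}
\cofib t(X|Z)\simeq Q\big(F(V_X)\otimes F(V_Z)\big)_I.
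\end{equation}

Now write $I=X\sqcup\{y\}\sqcup Z$ with $X$ and $Z$ nonempty. We claim that
\begin{equation}\label{eq:claim}
\cofib t(X\cup y\,|\,Z)\simeq Q\big(F(V_X)\otimes F(V_y)\otimes F(V_Z)\big)_I.
\end{equation}
Since $|X|+1\le n$, the map $t(V_y,V_X)$ is an equivalence. So the square
\eqref{eq:oneletter}, for $y$ and $X$, is a pushout of algebras. Its maps are
equivalences in all weights not containing $y$, and by lemma~\ref{lem:pushout} it
is a pushout of underlying objects. Both properties survive tensoring with
$F(V_Z)$. By the same lemma we get a pushout of algebras
\begin{equation}\label{eq:triple}
\begin{tikzcd}
F(V_X\oplus S(V_y,V_X))\otimes F(V_Z)\ar[r]\ar[d]
&F(V_X\oplus(V_y\otimes V_X))\otimes F(V_Z)\ar[d]\\
F(V_{X\cup y})\otimes F(V_Z)\ar[r]&F(V_X)\otimes F(V_y)\otimes F(V_Z).
\end{tikzcd}
\end{equation}

Each upper term has the form $F(V')\otimes F(V_Z)$ with $V'=V_X\oplus G$, where $G$
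is concentrated in weights with two elements. A tensor product of at least $n+1$
factors taken from $V'$ and $V_Z$ vanishes in $\C[I]$. Indeed, a nonzero product of
that length would need $n+1$ distinct weights with one element, and only $n$ are
available. By lemma~\ref{lem:components}(1) and the hypothesis, $t(V',V_Z)$ is
therefore an equivalence.

By \eqref{eq:QT}, $Q(F(V')\otimes F(V_Z))$ is then concentrated in weights with at
most three elements. It vanishes in the top weight, since $|I|\ge4$. Apply $Q$ to
\eqref{eq:triple} and take the top weight. The upper row is zero, so the lower map
is an equivalence. Together with \eqref{eq:cofib}, this proves \eqref{eq:claim}.

The right side of \eqref{eq:claim} is symmetric in $X$ and $Z$. Hence
\[
\cofib t(X\cup y\,|\,Z)\simeq\cofib t(X\,|\,y\cup Z).
\]
By moving one element at a time, any component of degree $n+1$ with both sides
nonempty can be changed into one with $|X|=1$, or into one with $|X|=2$, without
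changing its cofiber. This proves theorem~\ref{thm:shift}.\qed

\end{document}
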